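# All healthy particle spectra of curvature-squared metric-affine theories in any dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study weak-field metric-affine (Palatini) gravity with the Einstein–Hilbert term and all sixteen parity-even operators quadratic in the curvature, in every dimension $D\ge4$. We obtain necessary and sufficient conditions for the absence of ghosts and tachyons near Minkowski spacetime, with all degenerate branches included. With an unconstrained connection, only a massless vector and a massive three-form can accompany the graviton. With vanishing torsion there are exactly five healthy spectra. Two of them contain a massive spin-three particle, although the action has no explicit non-metricity terms. The pure spin-three theory extends to weakly curved de Sitter and anti-de Sitter backgrounds without extra modes. On de Sitter spacetime its mass automatically exceeds the Higuchi bound.

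## I. Introduction

Metric-affine gravity (MAG) treats the connection as independent of the metric [1]. Curvature-squared operators then act as kinetic terms for the connection, and most choices of couplings produce ghosts or tachyons. For a metric connection in four dimensions the healthy cases have long been studied [2,3]. With non-metricity, the known results cover particular regions of the coupling space. They include a six-parameter torsion-free family [4], models with one massive particle [5], symmetry-based catalogues [6], and obstructions in the vector sector [7].

The simplest theories are those in which the connection enters only through its curvature. Annala and Räsänen analysed the non-degenerate theories built from Ricci-type contractions, and left open the determination of the most general healthy Palatini theory [8]. Barker and Marzo removed the non-degeneracy assumption for the nine quadratic Ricci-type operators [9]. They found healthy theories with one extra spin-one particle. Their survey is four-dimensional, is confined to flat spacetime, and does not claim to be exhaustive.

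Here we give the complete linear classification for every parity-even Lagrangian that is algebraic in the full curvature and contains the Einstein–Hilbert term. The key step is a sum rule, forced by Lorentz invariance, among the kinetic coefficients of different spins. It excludes a spin-three particle when the connection is unconstrained, but allows one when torsion vanishes.

Massless spin-three fields in MAG were studied in [10]. Healthy massive ones were recently constructed by Percacci and Sezgin in flat four-dimensional spacetime, using independent mass terms and general derivative terms for the non-metricity [11]. We show that curvature alone is enough, determine all the ways in which this happens, and carry the pure spin-three theory to curved backgrounds.

Section II develops the method. Section III treats zero non-metricity, zero torsion and the generic case in turn, and conclusions follow in Sec. IV. Curved backgrounds are handled in the Appendix. We use the signature $(-,+,\dots,+)$, so our $a_0$ is minus that of [9]. Latin indices are spatial.

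## II. Theoretical development

### A. Kinematics of metric-affine gravity

The curvature of the connection $A_\mu{}^\rho{}_\sigma$ and its contractions are

$$F_{\mu\nu}{}^\rho{}_\sigma=2\big(\partial_{[\mu}A_{\nu]}{}^\rho{}_\sigma+A_{[\mu|}{}^\rho{}_\alpha A_{|\nu]}{}^\alpha{}_\sigma\big),$$

$$F^{(13)}_{\mu\nu}=F_{\alpha\mu}{}^\alpha{}_\nu,\qquad F^{(14)}_{\mu\nu}=F_{\alpha\mu\nu}{}^\alpha,\qquad F_{\mu\nu}=F_{\mu\nu\alpha}{}^\alpha,\qquad F=F_{\mu\nu}{}^{\mu\nu}.$$

With the couplings numbered as in [4], the action is

$$S=\tfrac12\int d^Dx\sqrt{-g}\,\big[a_0F-C\big],\qquad a_0\neq0, \tag{1}$$

$$\begin{aligned}C={}&\sum_{n=1}^6c_nI_n+F^{(13)\mu\nu}\big(c_7F^{(13)}_{\mu\nu}+c_8F^{(13)}_{\nu\mu}\big)+F^{(14)\mu\nu}\big(c_9F^{(14)}_{\mu\nu}+c_{10}F^{(14)}_{\nu\mu}\big)\\&+F^{(14)\mu\nu}\big(c_{11}F^{(13)}_{\mu\nu}+c_{12}F^{(13)}_{\nu\mu}\big)+F^{\mu\nu}\big(c_{13}F_{\mu\nu}+c_{14}F^{(13)}_{\mu\nu}+c_{15}F^{(14)}_{\mu\nu}\big)+c_{16}F^2 .\end{aligned}$$

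Here $I_1,\dots,I_6$ are the contractions of $F^{\mu\nu\rho\sigma}$ with $F_{\mu\nu\rho\sigma}$, $F_{\mu\nu\sigma\rho}$, $F_{\rho\sigma\mu\nu}$, $F_{\mu\rho\nu\sigma}$, $F_{\mu\sigma\nu\rho}$ and $F_{\mu\sigma\rho\nu}$, respectively. The action of [9] has $c_1=\dots=c_6=c_{16}=0$. Any smooth parity-even function of the metric and curvature that vanishes at zero curvature agrees with (1) to second order, for some values of the couplings.

Put $g=\eta+h$ and treat $A$ as small. With the curvature linearised, the quadratic Lagrangian is

$$2L=a_0\big[-h^{\mu\nu}G_{\mu\nu}+M(A)\big]-C, \tag{2}$$

$$G_{\mu\nu}=F^{(13)}_{(\mu\nu)}-\tfrac12\eta_{\mu\nu}F,\qquad M(A)=A_\mu{}^\mu{}_\alpha A_\nu{}^{\alpha\nu}-A_\nu{}^\mu{}_\alpha A_\mu{}^{\alpha\nu}.$$

Split $A_{\mu\rho\sigma}=K_{\mu[\rho\sigma]}+N_{\mu(\rho\sigma)}$, and let $P_{\mu\nu}$ and $Z_{\mu\nu}$ be the contributions of $K$ and $N$ to $F^{(13)}_{\mu\nu}$. Then

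$$F^{(13)}=P+Z,\qquad F^{(14)}=-P+Z,\qquad Z_\mu{}^\mu=0,\qquad M(A)=M(K)+M(N).$$

Exchanging the last two indices of the curvature reverses the sign of its $K$ part only. Hence

$$\sum_nc_nI_n=u_-I_1(K)+w_-I_4(K)+c_3I_3(K)+u_+I_1(N)+w_+I_4(N)+2(c_4-c_6)I_4(K,N), \tag{3}$$

where $u_\pm=c_1\pm c_2$, $w_\pm=c_4\pm c_5+c_6$, and $I_4(K,N)$ is the bilinear form of $I_4$.

Many operators have no effect on the spectrum. The shifts $h_{\mu\nu}\to h_{\mu\nu}+\varsigma_{\mu\nu}$ and $A_{\mu\rho\sigma}\to A_{\mu\rho\sigma}+\partial_\mu\lambda_{\rho\sigma}$ preserve the linearised curvature. Up to a divergence, they change $2L$ by exactly

$$a_0\big[-\varsigma^{\mu\nu}G_{\mu\nu}+2\lambda^{\mu\nu}\big(Z_{(\mu\nu)}-P_{[\mu\nu]}\big)\big]. \tag{4}$$

If $\varsigma$ and $\lambda$ are linear in the curvature, the shift is a local redefinition whose inverse is the opposite shift. So every term of $C$ containing $P_{\mu\nu}$ or $Z_{(\mu\nu)}$ is *removable*. So is $I_3$, because the Gauss–Bonnet combination $I_3-4P_{\mu\nu}P^{\nu\mu}+F^2$ is a divergence at this order in every $D$ [4].

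For zero torsion we may shift only $h$. The removable terms are then the Gauss–Bonnet combination and those containing $F^{(13)}_{(\mu\nu)}$.

### B. Saturated propagator and particle spectra

We use the standard criterion [2,3]. A theory is *healthy* if its propagator, saturated with any sources compatible with its gauge symmetries, has only simple poles at $k^2=-m^2\le0$, with non-negative residues.

Consider first the light cone. Write $A=\Gamma(h)+\Delta$, where $\Gamma$ is the Levi-Civita connection. The bracket in (2) becomes the Fierz–Pauli Lagrangian plus $M(\Delta)$. By Palatini's theorem, $M$ is non-degenerate on metric distortions and on torsion-free distortions. On general distortions its kernel is the projective mode $\Delta_\mu{}^\rho{}_\sigma=\phi_\mu\delta^\rho_\sigma$.

Let $\tilde\Delta$ be the distortion with the projective mode, if present, subtracted. The determinant of its block of the wave operator is a Lorentz-invariant polynomial in $k$ that does not vanish at $k=0$. It therefore does not vanish anywhere on $k^2=0$, and $\tilde\Delta$ can be eliminated there without introducing a pole.

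The remaining fields $h$ and $\phi$ do not mix. In the rest frame, the gauge-invariant parts of $h$ have spin two and zero, whereas that of $\phi$ is a vector. The correction to the Fierz–Pauli action is quadratic in the linearised Riemann tensor, with coefficients regular on the light cone. It multiplies the spin-two and spin-zero kernels by factors $1+O(k^2)$. The graviton thus has its usual simple pole, with residue proportional to $1/a_0$.

We conclude that $a_0>0$ is necessary, and we assume it from now on. Any further massless pole must come from $\phi$.

### C. Reduction in the rest frame

For massive poles take $k^\mu=(\omega,\mathbf 0)$ with $z=\omega^2\ne0$. The independent curvature components are $X_{i\rho\sigma}=F_{0i\rho\sigma}=\dot A_{i\rho\sigma}$, and

$$\begin{gathered}I_1=-2X_{i\rho\sigma}X_i{}^{\rho\sigma},\qquad I_4=-X_{ij\sigma}X_{ji}{}^\sigma+X_{i0\sigma}X_{i0}{}^\sigma,\\F^{(13)}_{i\nu}=X_i{}^0{}_\nu,\qquad F^{(13)}_{0\nu}=-X_{ii\nu},\qquad F^{(14)}_{i\nu}=X_{i\nu}{}^0,\qquad F^{(14)}_{0\nu}=-X_{i\nu i}.\end{gathered} \tag{5}$$

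As in the usual Hamiltonian analysis, $h_{\mu\nu}$ and $A_{0\rho\sigma}$ occur in (2) as Lagrange multipliers. By (4), they impose $P_{\mu\nu}=Z_{(\mu\nu)}=0$. For zero torsion, the multiplier components $A_0{}^\rho{}_0$ of the connection can be set to zero by a diffeomorphism, and $h$ imposes $F^{(13)}_{(\mu\nu)}=0$.

Let $q$ denote the components that survive these constraints. On the constraint surface,

$$2L=V(\dot q,\dot q)+a_0M(q,q),\qquad V=-C .$$

Sources for the multipliers fix the other components, with coefficients regular at $z\neq0$. Their effect is to shift the source of $q$ and to add regular terms. The massive poles, and the signs of their residues, are therefore those of

$$\mathcal G(z)=-(zV+a_0M)^{-1}. \tag{6}$$

This matrix splits into sectors under $\mathrm O(D-1)$. We call them spin-three, hook, three-form, spin-two, two-form, vector and scalar. For $D=4$ they are $3^-$, $2^-$, $0^-$, $2^+$, $1^+$, $1^-$ and $0^+$.

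If $M$ is non-degenerate in a sector, the poles lie at $z=-1/\tau$, where $\tau$ is a non-zero eigenvalue of $(a_0M)^{-1}V$. Such a pole is healthy exactly when $\tau$ is negative and semisimple and $M$ is negative definite on its eigenspace. This gives three rules.

- **(a)** If $M$ is positive definite, the sector is healthy if and only if $V=0$.
- **(b)** If the sector has multiplicity one and $M=-1$, it is healthy if and only if $V\ge0$. For $V>0$ it has a particle with $m^2=a_0/V$.
- **(c)** If $M$ has signature $(1,1)$, the sector is healthy if and only if $V=\pm\ell\otimes\ell$ and one of two conditions holds. Either $M^{-1}(\ell,\ell)=0$, and there is no pole for either sign. Or $M^{-1}(\ell,\ell)<0$ and the sign is positive, giving one particle with $m^2=-a_0/M^{-1}(\ell,\ell)$.

To obtain (c), note that two non-zero eigenvalues would require two negative directions of $M$. So $V$ has rank at most one, and the only possible non-zero eigenvalue is $\pm M^{-1}(\ell,\ell)/a_0$, with eigenvector $M^{-1}\ell$.

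Finally we record some contractions. For a spatial tensor $T_{i(jk)}$, write $T\cdot T=T_{ijk}T_{ijk}$ and $T\circ T=T_{ijk}T_{jik}$. Their ratio $T\circ T/T\cdot T$ is $1$ on the spin-three part and $-\frac12$ on the hook. Define the traces $t_i=T_{ijj}$ and $s_i=T_{jji}$, and put $p=(D+1)(D-2)$. The vector part is $T_{ijk}=\delta_{jk}x_i+2\delta_{i(j}y_{k)}$, with $px=Dt-2s$ and $py=(D-1)s-t$. On it,

$$p\,T\cdot T=Dt^2-4ts+2(D-1)s^2,\qquad p\,T\circ T=-t^2+2(D-1)ts+(D-3)s^2. \tag{7}$$

## III. Results

### A. Zero non-metricity

Here $N_{\mu\rho\sigma}=\frac12\partial_\mu h_{\rho\sigma}$ drops out of (2). By (5), the constraint $P_{\mu\nu}=0$ sets $K_{i0j}=K_{iij}=0$. Only a three-form and a hook survive. The contraction $K_{ijk}K_{jik}$ equals $-K_{ijk}K_{ijk}$ on the first and $\frac12K_{ijk}K_{ijk}$ on the second. Therefore

$$\text{three-form:}\ \ M=-1,\ \ V=2u_--w_-;\qquad\quad\text{hook:}\ \ M=\tfrac12,\ \ V=2u_-+\tfrac12w_-. \tag{8}$$

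Rules (a) and (b) give the following result, which for $D=4$ is contained in the classic analyses [2].

**Result 1.** *With zero non-metricity, (1) is healthy if and only if $a_0>0$, $w_-=-4u_-$ and $u_-\ge0$. For $u_->0$ the graviton is accompanied by a three-form with $m^2=a_0/(6u_-)$. For $u_-=0$ it propagates alone.*

### B. Zero torsion

The Bianchi identity gives $I_6=\frac12I_1$, $I_5=\frac12I_2$, $I_4=I_3+\frac12I_2$ and $F_{\mu\nu}=-2F^{(13)}_{[\mu\nu]}$. Without loss of generality we set $c_4=c_5=c_6=c_{13}=c_{14}=c_{15}=0$.

Let $T_{ijk}=A_j{}^i{}_k$ and $Y_{ij}=A_0{}^i{}_j$. The constraints are

$$A_i{}^0{}_j=0,\qquad Y_{ii}=0,\qquad A_i{}^0{}_0=s_i ,$$

so no scalar survives. Suppressing time derivatives, we have $X_{ijk}=T_{jik}$, $X_{ij0}=Y_{ji}$, $X_{i0j}=0$ and $X_{i00}=-s_i$. It follows that

$$\begin{gathered}I_1=-2\big(T\cdot T-Y_{ij}Y_{ij}+s^2\big),\qquad I_2=-2\big(T\circ T+s^2\big),\qquad I_3=Y_{ij}Y_{ji},\\F^{(13)}_{j0}=-F^{(13)}_{0j}=F^{(14)}_{j0}=s_j,\qquad F^{(14)}_{0j}=-t_j,\qquad F^{(14)}_{ij}=-Y_{ji},\\M=2ts-s^2-T\circ T+Y_{ij}Y_{ji}.\end{gathered}$$

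The other Ricci-type components vanish. The sectors of multiplicity one are:

| Sector | $M$ | $V$ |
|---|---|---|
| spin-three | $-1$ | $V_3=2(c_1+c_2)$ |
| hook | $\frac12$ | $V_H=2c_1-c_2$ |
| spin-two, $Y_{(ij)}$ | $1$ | $V_2=-(2c_1+c_3+c_9+c_{10})$ |
| two-form, $Y_{[ij]}$ | $-1$ | $V_b=-(2c_1-c_3+c_9-c_{10})$ |

Rules (a) and (b) require

$$c_2=2c_1,\qquad 2c_1+c_3+c_9+c_{10}=0,\qquad V_3=6c_1\ge0,\qquad V_b=-2(2c_1+c_9)\ge0. \tag{9}$$

In the vector sector, (7) gives

$$pM=t^2+2(D^2-2D-1)ts-(D^2-5)s^2 .$$

This form has signature $(1,1)$. For $\ell=\ell_tt+\ell_ss$, its inverse is

$$M^{-1}(\ell,\ell)=\frac{(D^2-5)\ell_t^2+2(D^2-2D-1)\ell_t\ell_s-\ell_s^2}{(D-1)(D-2)}. \tag{10}$$

The null covectors are the multiples of $t+\xi_\pm s$, where

$$\xi_\pm=D^2-2D-1\pm(D-2)\sqrt{D^2-1}.$$

With $c_2=2c_1$, the kinetic form is $V=V_{tt}t^2+2V_{ts}ts+V_{ss}s^2$, where

$$\begin{aligned}V_{tt}&=\frac{2c_1}{D+1}+c_9,\\2V_{ts}&=\frac{8c_1}{D+1}-2c_{10}+c_{11}-c_{12},\\V_{ss}&=\frac{8c_1}{D+1}+6c_1+c_9+2(c_7-c_8)+c_{11}-c_{12}.\end{aligned} \tag{11}$$

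The last two coefficients can be adjusted freely through $c_{11}$ and $c_7$. The first cannot, since (9) and (11) imply the sum rule

$$2V_{tt}+V_b+\frac{2D}{3(D+1)}V_3=0. \tag{12}$$

If $V_3=V_b=0$, then $V_{tt}=0$. Rule (c) and (10) then require $V_{ts}=0$ and $V_{ss}\ge0$. Otherwise $V_{tt}<0$, and rule (c) leaves only its null case. By Sec. II B there is no massless pole besides the graviton, so these conditions are also sufficient.

**Result 2.** *With zero torsion, (1) is healthy if and only if $a_0>0$, (9) holds, and the couplings lie on one of two branches.*

*(i) $c_1=c_9=0$, $V_{ts}=0$ and $V_{ss}\ge0$. For $V_{ss}>0$ there is a vector with $m^2=(D-1)(D-2)a_0/V_{ss}$.*

*(ii) $(V_3,V_b)\neq(0,0)$, $V_{ts}=\xi V_{tt}$ and $V_{ss}=\xi^2V_{tt}$, with $\xi=\xi_+$ or $\xi_-$. For $V_3>0$ there is a spin-three particle with $m^2=a_0/V_3$. For $V_b>0$ there is a two-form with $m^2=a_0/V_b$.*

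*Nothing else accompanies the graviton. There are thus exactly five healthy spectra.*

For example, take $D=4$, $c>0$ and $\xi=7\pm2\sqrt{15}$. The couplings

$$c_1=c,\quad c_2=2c,\quad c_9=-2c,\quad c_7=-\tfrac65(8\xi+9)c,\quad c_{11}=-\tfrac85(2\xi+1)c,$$

with all other $c_n$ zero, propagate only the graviton and a spin-three particle with $m^2=a_0/(6c)$.

As a check, set $D=4$, $c_1=c_2=c_3=0$ and $c_{10}=-c_9$. Then

$$\begin{aligned}4\det V&=-\big[(c_{12}-c_{11})^2+8c_9(c_8-c_7)\big],\\3\,\mathrm{tr}(M^{-1}V)&=3c_{11}-3c_{12}-c_7+c_8+12c_9 .\end{aligned}$$

These are the combinations that multiply $k^4$ and $k^2$ in the $1^-$ determinant of [9]. Result 2 shows that the torsion-free spectra found there exhaust the Ricci-type case.

The new theory is not confined to flat spacetime. The Appendix proves the following.

**Result 3.** *Take any theory on branch (ii) with $V_b=0$. After adding removable terms and a cosmological constant, its couplings can be continued analytically in a small constant background curvature $\kappa$, of either sign, at fixed $a_0$ and $V_3$. The linearised solutions are then exactly those of Einstein gravity together with one positive-norm spin-three field, with*

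$$m^2=\frac{a_0}{V_3}+2(D-1)\kappa . \tag{13}$$

Here $m=0$ refers to the massless gauge field. The de Sitter unitarity bound for spin three is $m^2>2(D-1)\kappa$ [12], which (13) satisfies automatically.

### C. Generic case

#### 1. General properties

The $K$ components are those of Sec. III A. By (5), the constraint $Z_{(\mu\nu)}=0$ makes $b_{ij}=N_{i0j}$ antisymmetric and sets $N_i{}^0{}_0=N_{jji}$. No spin-two or scalar component survives.

In the vector sector, write $N_{i\rho\sigma}=\phi_i\eta_{\rho\sigma}+\tilde N_{i\rho\sigma}$, with $\tilde N$ traceless in its last two indices. One independent vector remains in $\tilde N$:

$$v_i=\tilde N_i{}^0{}_0=\tilde N_{jji}=-\tilde N_{ijj}.$$

Up to removable terms, the Ricci-type part of $C$ is

$$\beta Z_{[\mu\nu]}Z^{[\mu\nu]}+(c_{14}+c_{15})F^{\mu\nu}Z_{\mu\nu}+c_{13}F^{\mu\nu}F_{\mu\nu}, \tag{14}$$

where $\beta=c_7-c_8+c_9-c_{10}+c_{11}-c_{12}$. On the constraint surface, $Z_{ij}=-\dot b_{ij}$, $Z_{j0}=\dot v_j+\dot\phi_j$ and $F_{0j}=D\dot\phi_j$. Also,

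$$M(N)=N_{iik}N_{jjk}-N_{ijk}N_{jik}-b_{ij}b_{ij}.$$

There are two hooks, one from $K$ and one from $N$, and $M=\frac12$ on each. Their diagonal kinetic coefficients are $2u_-+\frac12w_-$ and $2u_+-\frac12w_+$. Their mixing term is $2(c_4-c_6)K_{ijk}N_{jik}$. This pairing is non-zero, as one sees by taking $K_{ijk}=N_{jik}-N_{kij}$. Rule (a) therefore requires

$$w_-=-4u_-,\qquad w_+=4u_+,\qquad c_4=c_6. \tag{15}$$

The three-form requires $u_-\ge0$, as before. The spin-three and two-form sectors have $M=-1$. On the two-form, (5) gives $I_1=4b^2$ and $I_4=0$. So rule (b) requires

$$V_3=2u_++w_+=6u_+\ge0,\qquad V_b=-4u_+-\beta\ge0. \tag{16}$$

For $v$ we use (7) with $t=-v$ and $s=v$. This gives

$$I_1=-\frac{2D(D+2)}pv^2,\qquad I_4=\Big(\frac{D+2}p-1\Big)v^2,\qquad M=\mu v^2,\quad\mu=\frac{D^2}p>0 .$$

The coefficient of $\dot v^2$ is thus

$$V_v=\frac{2(D+2)}{D+1}u_++4u_++2\beta ,$$

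and we obtain a second sum rule,

$$V_v+2V_b+\frac{D}{3(D+1)}V_3=0. \tag{17}$$

#### 2. The projective vector

The form $M$ does not depend on $\phi$, so rule (c) does not apply. Write the vector kinetic form as $V_vv^2+2V_{v\phi}v\phi+V_\phi\phi^2$. There are three cases.

Unless $V_\phi=V_{v\phi}=0$, any conserved current $j^\mu$ coupled to $\phi_\mu$ is an admissible source. By covariance, its saturated propagator is $j^*_\mu j^\mu\,\mathcal G_{\phi\phi}(-k^2)$.

- **$V_\phi\neq0$.** Near $z=0$ we have $\mathcal G_{\phi\phi}\simeq-1/(zV_\phi)$, so $V_\phi>0$ is necessary. Eliminating $\phi$ and applying rule (a) gives $V_v=V_{v\phi}^2/V_\phi$.
- **$V_\phi=0$ and $V_{v\phi}\neq0$.** Then $\mathcal G_{\phi\phi}=(zV_v+a_0\mu)/(z^2V_{v\phi}^2)$ has a double pole, and the theory is not healthy.
- **$V_\phi=V_{v\phi}=0$.** The vector $\phi$ is pure gauge, and rule (a) gives $V_v=0$.

Every healthy theory therefore has $V_v\ge0$. By (16), all three terms in (17) are non-negative, so all three vanish. Hence $u_+=w_+=\beta=0$ and $V_{v\phi}=0$. Equation (14) now gives $V_{v\phi}=-D(c_{14}+c_{15})$ and then $V_\phi=2D^2c_{13}$. So $c_{14}+c_{15}=0$ and $c_{13}\ge0$.

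Conversely, suppose all these conditions hold. We have $I_1(K)+I_3(K)-4I_4(K)=6F_{[\mu\nu\rho\sigma]}F^{[\mu\nu\rho\sigma]}$, and $u_-=2c_1$. After the redefinitions (4), the quadratic action is therefore that of

$$2L=a_0F-12c_1F_{[\mu\nu\rho\sigma]}F^{[\mu\nu\rho\sigma]}-c_{13}F_{\mu\nu}F^{\mu\nu}. \tag{18}$$

In the variables $(h,\tilde\Delta,\phi)$, this is a sum of Fierz–Pauli, Maxwell and massive three-form Lagrangians, with the three-form $\Delta_{[\mu\nu\rho]}$. The other components of $\tilde\Delta$ are algebraic. The theory is therefore healthy.

**Result 4.** *With an unconstrained connection, in every $D\ge4$, (1) is healthy if and only if $a_0>0$ and*

$$\begin{gathered}c_2=-c_1,\qquad c_4=c_6=-2c_1,\qquad c_5=4c_1,\qquad c_1\ge0,\\c_7-c_8+c_9-c_{10}+c_{11}-c_{12}=0,\qquad c_{14}+c_{15}=0,\qquad c_{13}\ge0 .\end{gathered}$$

*The graviton is accompanied by a three-form with $m^2=a_0/(12c_1)$ if $c_1>0$, by a massless vector if $c_{13}>0$, and by nothing else.*

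For Ricci-type theories in $D=4$, the third case above has a $1^+$ pole at $z=-a_0/\beta$ and a $1^-$ pole at $z=-a_0\mu/(2\beta)$. Their ratio is $\mu/2=4/5$, as found in [9].

#### 3. Nonlinear realisation

All four spectra of Result 4 occur in theories without strong coupling at small fields. Regard (18) as an exact Lagrangian. The vector $\phi$ enters only through $F_{\mu\nu}=2D\,\partial_{[\mu}\phi_{\nu]}$.

For $c_1>0$, replace the second term by $2\pi^{\mu\nu\rho\sigma}F_{\mu\nu\rho\sigma}+\pi^2/(12c_1)$, where $\pi$ is an auxiliary four-form. After integration by parts, $\tilde\Delta$ appears algebraically. It has a source proportional to $\nabla\cdot\pi$, and a quadratic form $a_0M+O(\pi)$ that is invertible for small $\pi$. Eliminating it gives

$$2L=a_0R-c_{13}F_{\mu\nu}F^{\mu\nu}+\frac{\pi^2}{12c_1}+\mathcal Q_\pi(\nabla\cdot\pi,\nabla\cdot\pi),$$

where the quadratic form $\mathcal Q_\pi$ depends algebraically on $\pi$.

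Derivatives of $\pi$ occur only through the exterior derivative of its Hodge dual. The time components of that dual are therefore auxiliary. The Hessians for these components and for the remaining velocities are invertible at zero field, and hence nearby. The number of degrees of freedom is thus constant for small fields. With a cosmological constant added, the same minimally coupled spectrum appears on every Einstein background.

For $D=4$, this combines the known Einstein–Maxwell [13] and pseudoscalar [14] reductions.

#### 4. The role of parity

Result 4 fails if parity is violated. In $D=4$, take $u>0$ and

$$C=u\big[I_1(\tilde N)+4I_4(\tilde N)\big]-\tfrac{32}9u\,\tilde Z_{[\mu\nu]}\tilde Z^{[\mu\nu]}+\beta'\epsilon^{\mu\nu\rho\sigma}\tilde Z_{\mu\nu}\tilde Z_{\rho\sigma},$$

where $\tilde Z$ is built from $\tilde N$, so that $\phi$ drops out. The last term only mixes $v$ with the dual vector of $b_{ij}$. In this sector $M=-b^2+\frac85v^2$, $V_b=-\frac49u$ and $V_v=\frac85V_b$.

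We can choose $\beta'$ so that $V=-\frac49u\big(b+\sqrt{8/5}\,v\big)^2$. This is the null case of rule (c). The theory is then healthy, and its only massive particle has spin three.

## IV. Conclusions

The healthy spectra of (1) are the same in every dimension $D\ge4$:

| Connection | Possible content besides the graviton |
|---|---|
| Zero non-metricity | none; massive three-form |
| Zero torsion | none; massive vector; massive two-form; massive spin three; massive spin three and massive two-form |
| Generic | none; massive three-form; massless vector; both |

The two sum rules (12) and (17) explain the difference between the last two rows. Each forces a negative coefficient into the vector sector whenever spin three propagates. With zero torsion, that coefficient can be placed along a null direction of $M$, where it creates no pole. With an unconstrained connection, parity leaves no such direction available.

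The results have three limitations. First, the classification covers neither explicit torsion and non-metricity terms nor parity-odd operators. Second, on curved backgrounds we prove existence for the theories (18) and for the pure spin-three theory, but we do not classify all healthy theories. Third, branch (ii) is established only at linear order. We know of no symmetry that protects its tuning, and interactions may activate further modes.

## Appendix: Zero torsion on (anti-)de Sitter backgrounds

### 1. Decoupling the metric

A torsion-free curvature is the sum of an algebraic Riemann tensor and a remainder $F'$. The remainder contains the Lorentz representations $[3,1]$, $[2,1,1]$, $[2]$ and two copies of $[1,1]$. It vanishes for any Levi-Civita connection.

Four terms of $C$ involve the Riemann part: the squares of its Weyl, traceless Ricci and scalar parts, and the mixing of its traceless Ricci part with $[2]$. The four removable terms cancel these. We may therefore take $C=C(F')$. This leaves six couplings, for which $(V_3,V_H,V_2,V_b,V_{ts},V_{ss})$ are linear coordinates.

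Add a cosmological constant, so that $R_{\mu\nu\rho\sigma}=2\kappa g_{\mu[\rho}g_{\sigma]\nu}$ with $\Delta=0$ is a solution. The linearised $F'$ is independent of $h$. So $h$ obeys the linearised Einstein equations, and $\Delta$ obeys a separate equation $\mathcal W\Delta=0$. The operator $\mathcal W$ is formally self-adjoint and *natural*, meaning that it is built from $g$ and $\nabla$ alone.

### 2. A replacement for the rest frame

Let $\kappa=H^2>0$ and $ds^2=-dt^2+e^{2Ht}d\mathbf x^2$. Consider homogeneous fields whose orthonormal components are proportional to $e^{(x-(D-1)H/2)t}$. On each $\mathrm O(D-1)$ sector $J$, the operator $\mathcal W$ acts as a matrix $\mathcal W_J(x)$ that is polynomial in $x$ and $H$.

Self-adjointness makes its characteristic polynomial even in $x$. Reflecting $t$ sends $(x,H)$ to $(-x,-H)$, so the coefficients are polynomials in $x^2$ and $\kappa$.

**Lemma.** *Suppose that $\det\mathcal W_J$ is a non-zero constant for every $J\ne J_0$. Then a natural operator $\mathcal O$ that annihilates homogeneous fields in the sector $J_0$ annihilates every solution of $\mathcal W\Delta=0$.*

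*Proof.* First, a natural operator that annihilates all homogeneous fields is zero. Indeed, its principal symbol vanishes at $dt$. By Lorentz covariance it vanishes at every timelike covector, and hence identically. (This is an elementary form of the injectivity of the Harish-Chandra map.)

The quadratic Casimir of the isometry group is a natural operator that commutes with $\mathcal W$. Suitably normalised, it acts on sector $J$ as $x^2$ plus a fixed multiple of $\kappa$. Use it to replace $x^2$ in the characteristic polynomial of $\mathcal W_J$, and evaluate that polynomial at $\mathcal W$. This defines a natural operator $\chi_J$. By the Cayley–Hamilton theorem, $\chi_J$ annihilates homogeneous fields in sector $J$. Therefore

$$\mathcal O\prod_{J\ne J_0}\chi_J=0 \tag{A1}$$

on homogeneous fields, and hence identically. On a solution of $\mathcal W\Delta=0$, each $\chi_J$ acts as the non-zero constant $\pm\det\mathcal W_J$. So $\mathcal O\Delta=0$. ∎

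The identity (A1) holds for all couplings and is polynomial in $\kappa$. The conclusion therefore also applies for $\kappa<0$, with the determinants defined by the same polynomials.

### 3. Tuning the determinants

At $H=0$, each $\det\mathcal W_J$ is a non-zero multiple of the determinant of $zV+a_0M$ from Sec. III B, with $z=-x^2$. This is because the multipliers, the gauge choice and the shift $A=\Gamma+\Delta$ change determinants only by constants and powers of $z$, while $M$ is non-degenerate. The $x^2$ terms of $\mathcal W_J$ do not depend on $H$. We now bound the degrees for $H\neq0$.

- **Hook and two-form.** These have multiplicity one, so their determinants are constant when $V_H=V_b=0$.
- **Scalar.** Only the $[2]$ part of $F'$ contains a scalar, so the kinetic term has rank at most one. The determinant has degree at most two in $x$. Its $x^2$ coefficient equals the flat one, which is zero.
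- **Spin-two.** The multiplicity is two. The $x^4$ coefficient equals the flat one, which is zero, so the degree is at most two.
- **Vector.** The multiplicity is four. The component $n^i=\Delta_0{}^i{}_0$ occurs only linearly in $M$, and not at all in $F_{ij\rho\sigma}$. It enters $F_{0i\rho\sigma}$ only by shifting the velocities of the other three vectors by multiples of $Hn^i$. The top coefficient, that of $x^6$, is therefore the determinant of a $4\times4$ form of rank at most three. It vanishes, and the degree is at most four.

Fix $V_3$, and set $V_H=V_b=0$. Three polynomial equations remain: the $x^2$ coefficient in the spin-two sector, and the $x^2$ and $x^4$ coefficients in the vector sector, must vanish. We solve them for $(V_2,V_{ts},V_{ss})$.

At $\kappa=0$ the equations are $V_2=0$, $\mathrm{tr}(M^{-1}V)=0$ and $\det V=0$. By (10), their Jacobian on branch (ii) is a non-zero multiple of

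$$V_{tt}\big[\xi_\pm-(D^2-2D-1)\big]=\pm V_{tt}(D-2)\sqrt{D^2-1}\neq0 .$$

The implicit function theorem gives an analytic solution for small $|\kappa|$. All determinants other than the spin-three one are then constant, and they are non-zero by continuity.

### 4. The spin-three field

Apply the Lemma with $J_0$ the spin-three sector. Take $\mathcal O$ to be, in turn, the projector off the totally symmetric part, the trace and the divergence. Every solution is then a totally symmetric, traceless and transverse tensor $S_{\mu\nu\rho}$.

On such tensors, any natural second-order operator with values in rank-three tensors is a combination of $\Box S$ and $S$. It therefore suffices to restrict the Lagrangian to symmetric traceless fields. Up to terms quadratic in the divergence, it is

$$2L=-V_3\big(\nabla_\mu S_{\nu\rho\sigma}\nabla^\mu S^{\nu\rho\sigma}-\nabla_\mu S_{\nu\rho\sigma}\nabla^\nu S^{\mu\rho\sigma}\big)-a_0S_{\nu\rho\sigma}S^{\nu\rho\sigma}.$$

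For transverse traceless fields, $\nabla^\mu\nabla_\nu S_{\mu\rho\sigma}=(D+1)\kappa S_{\nu\rho\sigma}$. The solutions are thus exactly the symmetric transverse traceless tensors that obey

$$\big[\Box-(D+1)\kappa-a_0/V_3\big]S_{\mu\nu\rho}=0 .$$

Comparison with the standard spin-three equation $[\Box+(D-3)\kappa-m^2]S=0$ gives (13).

For two transverse solutions $S$ and $S'$, the second kinetic term contributes to the symplectic current only a multiple of $\nabla_\nu\big(S^{[\nu}{}_{\rho\sigma}S'^{\mu]\rho\sigma}\big)$, which carries no charge. The symplectic form is therefore $V_3>0$ times the Klein–Gordon form.

The Klein–Gordon norm of the spin-three modes is positive on de Sitter spacetime for $m^2>2(D-1)\kappa$ [12]. On anti-de Sitter spacetime, with the standard boundary conditions, it is positive for $m^2>0$. Equation (13) satisfies the first condition, and satisfies the second for small $|\kappa|$. This proves Result 3.
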